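\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{rmk}[thm]{Remark}
\newenvironment{proof}{\par\noindent{\bf Proof:} }{\hfill$\sharp$\par\medskip}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\U}{\mathcal U}
\newcommand{\Wu}{\mathcal W^{\rm u}}
\newcommand{\Ws}{\mathcal W^{\rm s}}
\DeclareMathOperator{\dist}{dist}

\title{Pathwise Linearisation by Noise and Uniqueness of\\ Random Periodic Solutions of Stochastic Heat Equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider a semilinear heat equation on an interval. Its linear part is hyperbolic with $m$ unstable modes, and its nonlinearity is bounded, with an arbitrarily large Lipschitz constant. We prove that additive noise of any positive intensity in the two modes $m$ and $m+1$ makes the stochastic semi-flow topologically conjugate to the linear semigroup on the whole of $L^2$. The equation has exactly one random periodic solution. This solution is a saddle whose stable and unstable manifolds are global Lipschitz graphs. No spectral gap condition is assumed. If either of the two modes is left unforced, a random periodic solution still exists, but the linearisation can fail. The proofs combine Sturm's oscillation theory for forward-backward boundary value problems with an estimate on the predictability of an Ornstein--Uhlenbeck process. For time independent coefficients the results concern stationary solutions.
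\end{abstract}

\section{Introduction}

In a random dynamical system, stationary solutions and random periodic solutions take the place of equilibria and periodic orbits (\cite{ar,mzz,zz}). The pathwise theory is built around them. One first finds such a solution, then constructs its stable and unstable manifolds, and finally compares the dynamics with that of a linear equation. Near a given hyperbolic solution much of this programme has been carried out (\cite{cmr,mzz}). On the whole phase space, the usual methods require the Lipschitz constant of the nonlinearity to be small compared with a gap in the spectrum. In this paper we carry out the programme globally, without that restriction, for the equation
\begin{equation}\label{spde}
du(t)=-Au(t)\,dt+F(t,u(t))\,dt+B_0(t)\,dW(t),\quad t\ge s,\qquad u(s)=u_0\in H=L^2(0,\pi).
\end{equation}
Here $A=-\partial_x^2+q(x)$ with Dirichlet boundary conditions and $q\in C^\infty[0,\pi]$. Its eigenvalues $\mu_1<\mu_2<\cdots$ satisfy $\mu_j=j^2+O(1)$, and $e_j$ are the normalised eigenfunctions. We suppose that $A$ is hyperbolic:
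$$\mu_m<0<\mu_{m+1}\quad\text{for some } m\ge0.$$
When $m=0$, everything referring to $\mu_m$ or $e_m$ is to be omitted. The nonlinearity is $F(t,u)(x)=f(t,x,u(x))$, where $f$ and $f_u=\partial f/\partial u$ are bounded and uniformly continuous. The operators $B_0(t)\in\mathcal L(H)$ are uniformly bounded and strongly measurable. Finally, $W$ is a two-sided cylindrical Wiener process on its canonical space $(\Omega,\mathcal F,\PP)$, with shifts $\theta_t$, and $\mathcal F_s^t$ is the completed $\sigma$-field of its increments between $s$ and $t$. These assumptions are in force throughout, together with

\medskip\noindent{\bf Condition (P)} {\it For some $\tau>0$, both $f$ and $B_0$ are $\tau$-periodic in $t$.}

\medskip\noindent In Sections 2 and 3 we also assume

\medskip\noindent{\bf Condition (N)} {\it For $j=m$ and $j=m+1$ there is a measurable $\tau$-periodic function $\sigma_j\ge0$, not almost everywhere zero, such that $\|B_0(t)^*v\|\ge\sigma_j(t)|\langle v,e_j\rangle|$ for all $t$ and all $v\in H$.}

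\medskip\noindent Space-time white noise satisfies Condition (N). So does $\varepsilon(e_m\,d\beta_1+e_{m+1}\,d\beta_2)$, for independent Brownian motions $\beta_1,\beta_2$ and any $\varepsilon>0$. We write $u(t,s,u_0,\omega)$ for the semi-flow of (\ref{spde}). The following notion goes back to \cite{zz,fzz}.

\begin{defi}
A random periodic solution of period $\tau$ is a measurable map $Y:\R\times\Omega\to H$ such that, almost surely, for all $s\le t$,
$$u(t,s,Y(s,\omega),\omega)=Y(t,\omega),\qquad Y(t+\tau,\omega)=Y(t,\theta_\tau\omega).$$
\end{defi}

We will prove that (\ref{spde}) has exactly one random periodic solution, and that it is a saddle with global stable and unstable manifolds (Theorem \ref{saddle}). Our main result (Theorem \ref{lin}) then describes all other solutions. There are homeomorphisms $h(t,\omega)$ of $H$ such that
\begin{equation}\label{conj}
h(t,\omega)\circ u(t,s,\cdot,\omega)=e^{-A(t-s)}\circ h(s,\omega),\qquad h(t+\tau,\omega)=h(t,\theta_\tau\omega).
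\end{equation}
Both results are effects of the noise. Indeed, let $B_0=0$, let $q$ be constant and let $f=\kappa\tanh u$. The time map of \cite{ci} then gives a pair of nonzero equilibria for every eigenvalue in $(0,\kappa)$. However many there are, two arbitrarily weak Brownian motions leave a single saddle. In Section 4 we show that both Brownian motions are needed.

Feng, Zhao and Zhou \cite{fzz} identified random periodic solutions with solutions of coupled forward-backward infinite horizon integral equations, and approached existence by Wiener--Sobolev compactness. Feng and Zhao \cite{fz} developed this method for SPDEs. Two questions are raised in \cite{fzz}. The first is how many such solutions an equation can have. The second is whether the global invariant manifold theorems can be freed from the critical condition
\begin{equation}\label{gap}
{\rm Lip}(F)\,\big(\mu_{m+1}^{-1}-\mu_m^{-1}\big)<1.
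\end{equation}
Conditions of this type are used for stationary solutions in \cite{mzz}, for invariant manifolds in \cite{bf,dls}, and for global linearisation in \cite{pa,lpx}. Our theorems answer both questions for equation (\ref{spde}). We make no claim for general systems or for several space dimensions.

The closest earlier results concern the dissipative case $m=0$. There uniqueness is an instance of synchronisation by noise for order preserving systems (\cite{cf,cs,cclr,fgs,bs}), whose mechanism goes back to Dubins and Freedman \cite{df}. For the scalar pitchfork equation with additive noise, topological equivalence across the bifurcation was proved in \cite{cdlr}. When $m\ge1$ there is no attractor, the relevant solutions anticipate the noise, and the comparison principle is not sufficient. We replace the initial value problem by a forward-backward boundary value problem, and the comparison principle by the monotonicity of the number of zeros. Our use of the latter is inspired by the transversality theorem of Henry and Angenent \cite{he,an86} and by the Floquet theory of Chow, Lu and Mallet-Paret \cite{clm}. The conjugacy combines Palmer's map \cite{pa} on the low modes with the decoupling of high modes from Lu's local Hartman--Grobman theorem \cite{lu}. The new point there is that Palmer's map is injective although no contraction is available.

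\section{Forward-Backward Boundary Value Problems and Uniqueness of Random Periodic Solutions}

Let $E_k={\rm span}\{e_1,\dots,e_k\}$, with $E_0=\{0\}$. Let $P_k$ be the orthogonal projection onto $E_k$, and $Q_k=I-P_k$. Put $T_t=e^{-At}$, which on $E_k$ is also defined for $t<0$, and
$$K_k(t)=T_tQ_k\quad(t\ge0),\qquad K_k(t)=-T_tP_k\quad(t<0).$$
Fix $L>0$ with $|f_u|\le L$, and set
$$M=\sup\|F\|,\qquad \mu=\min\{-\mu_m,\mu_{m+1}\},\qquad R_0=M/\mu,\qquad R=R_0+1.$$
The letters $C$ and $\alpha$ denote positive deterministic constants which may change from line to line.

The Gaussian process $Z(t)=\int_\R K_m(t-r)B_0(r)\,dW(r)$ has a continuous version in $H$, with $\E\sup_{[0,\tau]}\|Z\|^2<\infty$ (\cite[Chapter 5]{dz}). On a $\theta_\tau$-invariant set of full measure we have $Z(t+\tau,\omega)=Z(t,\theta_\tau\omega)$ and $\|Z(t)\|=o(|t|)$. A {\it solution} on an interval is a continuous path $u$ with
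$$
(u-Z)(t)=T_{t-s}(u-Z)(s)+\int_s^tT_{t-r}F(r,u(r))\,dr,\qquad s\le t.
$$
This defines the semi-flow pathwise. On $[s,t]$ the noise enters only through the $\mathcal F_s^t$-measurable path $r\mapsto Z(r)-T_{r-s}Z(s)$, which we call the {\it forcing}. Projecting the equation gives
\begin{equation}\label{slab}
\begin{aligned}
\|Q_m(u-Z)(t)\|-R_0&\le e^{-\mu(t-s)}\big(\|Q_m(u-Z)(s)\|-R_0\big),\\
\|P_m(u-Z)(s)\|-R_0&\le e^{-\mu(t-s)}\big(\|P_m(u-Z)(t)\|-R_0\big).
\end{aligned}
\end{equation}
Call $u$ {\it tempered at} $\pm\infty$ if $\log^+\|u(t)\|=o(|t|)$ as $t\to\pm\infty$. By (\ref{slab}), $u$ is tempered at $-\infty$ exactly when $\|Q_m(u-Z)\|\le R_0$ at all times. It is tempered at $+\infty$ exactly when $\|P_m(u-Z)\|\le R_0$ at all times, and otherwise it grows exponentially. Thus the entire solutions which are tempered at both ends are the solutions of the integral equation of \cite{fzz},
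\begin{equation}\label{ie}
Y(t)=\int_{-\infty}^tT_{t-r}Q_mF(r,Y(r))\,dr-\int_t^\infty T_{t-r}P_mF(r,Y(r))\,dr+Z(t).
\end{equation}
Every random periodic solution satisfies (\ref{ie}). Indeed, the stationary sequence $(Y-Z)(n\tau)$ has bounded subsequences as $n\to\pm\infty$, and we may pass to the limit in (\ref{slab}) along them.

We recall that, by parabolic smoothing, the map $g\mapsto\int_s^\cdot T_{\cdot-r}g(r)\,dr$ takes bounded sets of $L^\infty(s,t;H)$ to relatively compact sets of $C([s,t];C^1[0,\pi])$. This has the following consequence.

\medskip\noindent{\bf (C)} Let $u_n$ be solutions on $[s_n,t_n]$ with $u_n-Z$ uniformly bounded. Suppose that either $s_n\to-\infty$, or $s_n$ and $Q_mu_n(s_n)$ are fixed. Suppose that either $t_n\to\infty$ or $t_n$ is fixed. Then a subsequence converges locally uniformly to a solution on the limit interval.

\medskip
A {\it linear solution} will mean a mild solution of $v'=-Av+c(t,x)v$ for some measurable $c$ with $|c|\le L$. It can always be continued forward with $c=0$. The difference of two solutions $u,\tilde u$ is a linear solution, with
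\begin{equation}\label{coef}
c=\int_0^1f_u\big(t,x,\lambda u+(1-\lambda)\tilde u\big)\,d\lambda.
\end{equation}
We need two classical results.

\medskip\noindent{\bf (S1)} (Sturm; see \cite{bh}.) A nonzero element of $E_k$ has at most $k-1$ sign changes. A nonzero continuous function orthogonal to $E_k$ has at least $k$ sign changes.

\smallskip\noindent{\bf (S2)} (\cite{ma,an88}.) Let $v\not\equiv0$ be a linear solution on an open time interval. Then $v(t)$ has finitely many zeros in $[0,\pi]$. The number of zeros and the number of sign changes are nonincreasing in $t$. The number of zeros drops strictly across any time at which $v(t)$ has a multiple zero in $[0,\pi]$.

\begin{lem}\label{big}
Suppose $\mu_{N+1}-\mu_N\ge2L$. Let $v$ be a linear solution with $v(s)\ne0$ and $\|Q_Nv(s)\|\le\|P_Nv(s)\|$. Then, with $C$ depending only on $A$, $N$ and $L$,
$$\|v(t)\|\le C\|v(t')\|\quad(s\le t\le t'\le t+1),\qquad \|v(t)\|_{C^1}\le C\|v(t)\|\quad(t\ge s+1).$$
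\end{lem}
\begin{proof}
For $V=\|Q_Nv\|^2-\|P_Nv\|^2$ we have
$$\tfrac12V'\le-\mu_{N+1}\|Q_Nv\|^2+\mu_N\|P_Nv\|^2+L\|v\|^2\le-\tfrac12(\mu_N+\mu_{N+1})V.$$
So $V$ stays nonpositive, and therefore $\frac d{dt}\|P_Nv\|\ge-(\mu_N+2L)\|P_Nv\|$. This gives the first estimate. The second follows from it and from the smoothing estimate $\|v(t)\|_{C^1}\le C\|v(t-1)\|$.
\end{proof}

The hypothesis on $N$ holds for all large $N$, so it is no restriction on $L$. Define $\U_k$ to be the closure in $H$ of the set of values $v(t)$ of linear solutions with $v(s)\in E_k$ for some $s\le t$. This set contains $E_k$ and is stable under scalar multiplication. By concatenating coefficients, we see that a linear solution which starts in $\U_k$ stays there. A linear solution starting in $E_k$ can be continued backward with $c=0$. So Lemma \ref{big}, (S1) and (S2) show that the unit vectors of $\U_k$ form a compact subset of $C[0,\pi]$, and that each has at most $k-1$ sign changes.

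\begin{lem}\label{cone}
For each $k\ge0$ there is $\delta\in(0,1)$ such that every linear solution with $v(s)\ne0$ and $\dist(v(s),\U_k)\le\delta\|v(s)\|$ satisfies
$$\|P_kv(t)\|\ge\delta\|v(t)\|>0\quad\text{for all }t\ge s.$$
\end{lem}
\begin{proof}
For $k=0$ the statement is vacuous. Let $k\ge1$ and suppose it fails for each $\delta=1/n$, with linear solutions $v_n$, initial time $0$ and final times $t_n$. We may assume that $v_n(0)$ converges to a unit vector $w_0\in\U_k$, and that the coefficients converge weakly$^*$. By smoothing, $v_n$ converges to a linear solution $w$ starting at $w_0$. The convergence is locally uniform in $H$, and holds in $C^1$ at positive times.

For a fixed large $N$, Lemma \ref{big} applies to $w$ and to $v_n$ for all large $n$. So these never vanish, and $g_n=v_n(t_n)/\|v_n(t_n)\|$ satisfies $P_kg_n\to0$. If a subsequence of $t_n$ converges to $t<\infty$, then $w(t)\in\U_k\setminus\{0\}$ and $P_kw(t)=0$. This contradicts (S1).

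If $t_n\to\infty$, use (S2) to choose $r\in(0,1)$ at which all zeros of $w(r)$ in $[0,\pi]$ are simple. For large $n$, $v_n(r)$ has at most $k-1$ sign changes, and hence so does $g_n$. By Lemma \ref{big}, a subsequence of $g_n$ converges uniformly. Its limit is a unit vector which again contradicts (S1).
\end{proof}

From now on $\delta$ is a constant which works for all $k\le m+1$. For these $k$, Lemma \ref{cone} implies
\begin{gather}
v\in\U_k\ \Longrightarrow\ \delta\|v\|\le\|P_kv\|,\label{ca}\\
P_kv(t)=0\ \Longrightarrow\ \delta\|v(s)\|\le\dist(v(s),\U_k)\le\|Q_kv(s)\|\quad(s\le t),\label{cb}
\end{gather}
where in (\ref{cb}) $v$ is any linear solution.

\begin{lem}\label{bvp}
Let $s\le t$, $\eta\in Q_kH$ and $\xi\in E_k$. There is exactly one solution on $[s,t]$ with $Q_ku(s)=\eta$ and $P_ku(t)=\xi$. It depends continuously on $\eta$, $\xi$ and the forcing.
\end{lem}
\begin{proof}
The map $p\mapsto P_ku(t,s,p+\eta)$ on $E_k$ differs from the invertible linear map $T_{t-s}$ by a bounded continuous map. It is onto by Brouwer's theorem, and injective by Lemma \ref{cone}. When the data converge, the corresponding points $p$ stay bounded. They therefore converge, by uniqueness.
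\end{proof}

The noise enters through the next lemma. It says that a Gaussian autoregression cannot be tracked for long by someone who does not see its innovations, however generous the tolerance.

\begin{lem}\label{pred}
Let $(\mathcal G_j)_{j\ge0}$ be a filtration. Let $\zeta_j$ be centred Gaussian variables of a common positive variance, with $\zeta_j$ measurable for $\mathcal G_{j+1}$ and independent of $\mathcal G_j$. Put $X_j=\sum_{i\ge0}\rho^i\zeta_{j+i}$, where $0<\rho<1$. For every $D>0$ there are $C,\alpha>0$, depending only on $D$, $\rho$ and the variance, such that every adapted sequence $(a_j)$ satisfies
$$\PP\big(|X_j-a_j|\le D\text{ for }0\le j\le n\big)\le Ce^{-\alpha n}.$$
\end{lem}
\begin{proof}
Let $p=\PP(|\zeta_0|>D+1)$ and $\Lambda=\E\zeta_0^2/(1-\rho)^2$. Choose an integer $J\ge1$ with $p\rho^{-2J}\ge8\Lambda$, and let $k=\lfloor n/J\rfloor$. Write
$$X_{iJ}=\bar\zeta_i+\rho^JX_{(i+1)J},\qquad \bar\zeta_i=\sum_{0\le r<J}\rho^r\zeta_{iJ+r}.$$
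The event $\{|\bar\zeta_i-a_{iJ}|>D+1\}$ belongs to $\mathcal G_{(i+1)J}$, and has conditional probability at least $p$ given $\mathcal G_{iJ}$. By Azuma's inequality, at least $pk/2$ of these events with $0\le i<k$ occur, outside a set of probability at most $e^{-p^2k/8}$.

On the event in the statement, each occurrence forces $|X_{(i+1)J}|>\rho^{-J}$. Hence $\Sigma:=\sum_{i=1}^kX_{iJ}^2\ge4\Lambda k$. The covariance matrix of $(X_{iJ})_{1\le i\le k}$ has norm at most $\Lambda$, so $\E e^{\Sigma/(4\Lambda)}\le2^{k/2}$. Therefore $\PP(\Sigma\ge4\Lambda k)\le(\sqrt2/e)^k$.
\end{proof}

We now show that the boundary value problem forgets its data at the far end. For $s<t$ in $\tau\mathbb Z$, $\xi\in E_m$ and $\eta\in Q_mH$, define
\begin{align*}
D^-_{s,t}(\xi)&={\rm diam}\,\{u(t):\ P_mu(t)=\xi,\ \|Q_m(u-Z)(s)\|\le R\},\\
D^+_{s,t}(\eta)&={\rm diam}\,\{u(s):\ Q_mu(s)=\eta,\ \|P_m(u-Z)(t)\|\le R\},
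\end{align*}
where $u$ runs over solutions on $[s,t]$. By Lemma \ref{bvp}, $D^-_{s,t}$ is $\mathcal F_{-\infty}^t$-measurable and $D^+_{s,t}$ is $\mathcal F_s^\infty$-measurable. By (\ref{ca}) and (\ref{cb}) with $k=m$, both functions are $2/\delta$-Lipschitz.

\begin{prop}\label{width}
If $t-s=n\tau$, then $\E D^-_{s,t}(\xi)+\E D^+_{s,t}(\eta)\le Ce^{-\alpha n}$, uniformly in $\xi$ and $\eta$.
\end{prop}
\begin{proof}
Put $R_1=R+2R/\delta$.

{\it Step 1: reduction of $D^-$ to one coordinate.} Let $u^\lambda$ be the solution with $Q_m(u^\lambda-Z)(s)=\lambda e_{m+1}$ and $P_mu^\lambda(t)=\xi$. The function $\lambda\mapsto\langle u^\lambda(t),e_{m+1}\rangle$ is continuous. It is injective, by Lemma \ref{bvp} with $k=m+1$. So it maps $[-R_1,R_1]$ onto an interval $I$, with endpoints at $\lambda=\pm R_1$.

Let $u$ be any solution in the definition of $D^-_{s,t}(\xi)$, and let $v=u^{\pm R_1}-u$. Then $\|Q_{m+1}v(s)\|\le R<\delta\|v(s)\|$ and $P_mv(t)=0$. Lemma \ref{cone} with $k=m+1$ gives
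$$|\langle v(t),e_{m+1}\rangle|\ge\delta\|v(t)\|>0.$$
Thus $\langle u(t),e_{m+1}\rangle$ is never an endpoint of $I$. The solutions $u$ are continuously parametrised by a ball, and $u^0$ is one of them. By connectedness, $\langle u(t),e_{m+1}\rangle\in I$ for all of them. The last display now gives $D^-_{s,t}(\xi)\le2|I|/\delta$.

{\it Step 2: the length of $I$.} The law of $I$ depends only on the law of $Z$. By Condition (N), the operator $B_0B_0^*-\sigma_{m+1}^2e_{m+1}\otimes e_{m+1}$ is nonnegative. So in this step we may assume that
$$Z=Z'+Xe_{m+1},\qquad X(r)=\int_{-\infty}^re^{-\mu_{m+1}(r-r')}\sigma_{m+1}(r')\,d\beta(r'),$$
where $\beta$ is a Brownian motion independent of the Gaussian process $Z'$. Let $t_j=t-j\tau$. Let $\mathcal G_j$ be generated by $Z'$ and the increments of $\beta$ on $[t_j,t]$. Then $X_j=X(t_j)$ is as in Lemma \ref{pred}, with $\rho=e^{-\mu_{m+1}\tau}$.

Fix $y\in\R$. Let $w^j$ be the solution on $[t_j,t]$ with
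$$Q_{m+1}w^j(t_j)=Q_{m+1}Z'(t_j),\qquad P_{m+1}w^j(t)=\xi+ye_{m+1}.$$
Its data and its forcing are $\mathcal G_j$-measurable. Hence so is $a_j=\langle w^j(t_j)-Z'(t_j),e_{m+1}\rangle$.

Suppose $y\in I$. Then $P_{m+1}(u^\lambda-w^j)(t)=0$ for some $|\lambda|\le R_1$. By (\ref{slab}), $\|Q_m(u^\lambda-Z)\|\le R_1$ on $[s,t]$. So (\ref{cb}) gives $\|(u^\lambda-w^j)(t_j)\|\le R_1/\delta$, and consequently
$$|X_j-a_j|\le R_1+R_1/\delta,\qquad 0\le j\le n.$$
By Lemma \ref{pred}, $\PP(y\in I)\le Ce^{-\alpha n}$. Also, $y\in I$ implies $|\langle Z(t),e_{m+1}\rangle-y|\le R_1$. Taking the geometric mean of the two bounds, we obtain
$$\E|I|\le Ce^{-\alpha n/2}\int_\R\PP\big(|\langle Z(t),e_{m+1}\rangle-y|\le R_1\big)^{1/2}dy\le Ce^{-\alpha n/2}.$$

{\it Step 3: the estimate of $D^+$.} If $m=0$ then $D^+=0$, so let $m\ge1$. Now let $u^\lambda$ satisfy $Q_mu^\lambda(s)=\eta$ and $P_m(u^\lambda-Z)(t)=\lambda e_m$. The function $\lambda\mapsto\langle u^\lambda(s),e_m\rangle$ is injective, by Lemma \ref{bvp} with $k=m-1$. Let $I$ be the image of $[-R_1,R_1]$.

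For $u$ as in the definition of $D^+_{s,t}(\eta)$ and $v=u^{\pm R_1}-u$, we have $\|P_{m-1}v(t)\|\le R<\delta\|v(t)\|$ and $v(s)\in E_m$. By Lemma \ref{cone},
$$|\langle v(s),e_m\rangle|\ge\dist(v(s),\U_{m-1})>\delta\|v(s)\|>0.$$
As in Step 1, $D^+_{s,t}(\eta)\le2|I|/\delta$.

To bound $\E|I|$, write $Z=Z'+Xe_m$ with $X(r)=-\int_r^\infty e^{-\mu_m(r-r')}\sigma_m(r')\,d\beta(r')$. Let $s_j=s+j\tau$, and let $\mathcal G_j$ be generated by $Z'$ and the increments of $\beta$ on $[s,s_j]$. Let $w^j$ be the solution with $Q_{m-1}w^j(s)=\eta+ye_m$ and $P_{m-1}w^j(s_j)=P_{m-1}Z'(s_j)$. Then $a_j=\langle w^j(s_j)-Z'(s_j),e_m\rangle$ is adapted.

If $y\in I$, then $u^\lambda-w^j$ takes values in $\U_{m-1}$ for some $|\lambda|\le R_1$. By (\ref{slab}) and (\ref{ca}), $|X(s_j)-a_j|\le R_1+R_1/\delta$ for $j\le n$, and $|\langle Z(s),e_m\rangle-y|\le R_1$. We apply Lemma \ref{pred} with $\rho=e^{\mu_m\tau}$ and integrate in $y$ as in Step 2.
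\end{proof}

Let $\Wu(t)$ be the set of values at time $t$ of solutions on $(-\infty,t]$ which are tempered at $-\infty$. Let $\Ws(t)$ be the set of initial values at time $t$ whose solutions are tempered at $+\infty$. These sets are invariant under the semi-flow by definition.

\begin{thm}\label{saddle}
Assume Conditions (P) and (N). Then the following hold almost surely, whatever the size of $L$.

(i) Equation (\ref{ie}) has exactly one solution $Y$. It is the unique random periodic solution of (\ref{spde}).

(ii) For every $t$,
$$\Wu(t)=\{\xi+\phi^{\rm u}(t,\xi):\xi\in E_m\},\qquad \Ws(t)=\{\eta+\phi^{\rm s}(t,\eta):\eta\in Q_mH\},$$
where $\phi^{\rm u}(t,\cdot):E_m\to Q_mH$ and $\phi^{\rm s}(t,\cdot):Q_mH\to E_m$ are $1/\delta$-Lipschitz. They are measurable for $\mathcal F_{-\infty}^t$ and $\mathcal F_t^\infty$ respectively. The two graphs meet only at $Y(t)$.

(iii) There is a deterministic $\alpha>0$ such that $\|u(t)-Y(t)\|=O(e^{-\alpha|t|})$ as $t\to+\infty$ for every solution in $\Ws$, and as $t\to-\infty$ for every solution in $\Wu$. Every solution outside $\Ws$ grows exponentially as $t\to+\infty$.
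\end{thm}
\begin{proof}
{\it Step 1.} Suppose that $g_n\ge0$ are random functions on $E_m$ with a common deterministic Lipschitz constant, and that $\E g_n(\xi)\le Ce^{-\alpha n}$ for all $\xi$. Using a net of mesh $e^{-\alpha n/(m+1)}$, we get $\E\sup_{\|\xi\|\le n}g_n\le Cn^me^{-\alpha n/(m+1)}$. By the Borel--Cantelli lemma, with a smaller $\alpha$,
\begin{equation}\label{net}
\sup_{\|\xi\|\le n}g_n(\xi)=O(e^{-\alpha n})\quad\text{almost surely.}
\end{equation}
For each $t\in\tau\mathbb Z$ this applies to $D^-_{t-n\tau,t}$ and to $D^-_{t,t+n\tau}$. Also, almost surely $D^+_{t,t+n\tau}(\eta)\to0$ for a countable dense set of $\eta$, and hence for all $\eta$.

Call a time $t$ {\it regular} if $P_m$ is injective on $\Wu(t)$ and $Q_m$ is injective on $\Ws(t)$. Since $R_0<R$, we have just shown that all $t\in\tau\mathbb Z$ are regular.

{\it Step 2.} Let $t$ be regular. By (\ref{slab}) and (C), the solutions with $Q_m(u-Z)(t-n)=0$ and $P_mu(t)=\xi$ converge at time $t$ to a point of $\Wu(t)$ over $\xi$. Likewise, the solutions with $Q_mu(t)=\eta$ and $P_m(u-Z)(t+n)=0$ converge at time $t$ to a point of $\Ws(t)$ over $\eta$. So both sets are complete graphs. Passing to the limit in differences of these solutions, and using (\ref{cb}), we get
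\begin{gather}
p-p'\in\U_m\quad\text{for }p,p'\in\Wu(t),\label{U}\\
\dist(p-p',\U_m)\ge\delta\|p-p'\|\quad\text{for }p,p'\in\Ws(t).\label{S}
\end{gather}

Now let $t$ be arbitrary. Property (\ref{U}) propagates forward from an earlier regular time, so $P_m$ is injective on $\Wu(t)$ by (\ref{ca}). Suppose two distinct points of $\Ws(t)$ differed by an element of $E_m$. By Lemma \ref{cone}, their difference at a later regular time would lie in $\U_m\setminus\{0\}$, against (\ref{S}). So every time is regular. The Lipschitz bounds follow from (\ref{ca}), (\ref{U}) and (\ref{S}), and the measurability from the approximations above.

{\it Step 3.} By (\ref{U}) and (\ref{S}), $\Wu(t)\cap\Ws(t)$ has at most one point. So (\ref{ie}) has at most one solution. By (C), the solutions with $Q_m(u-Z)(-n)=0$ and $P_m(u-Z)(n)=0$ converge to a solution $Y$ of (\ref{ie}), which is therefore measurable. Uniqueness gives $Y(t+\tau,\omega)=Y(t,\theta_\tau\omega)$. This proves (i) and (ii).

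{\it Step 4.} Let $u$ be a solution in $\Ws$. By (\ref{slab}), $\|Q_m(u-Z)(s)\|\le R$ at some $s\in\tau\mathbb Z$. Put $t=s+n\tau$ and $\xi=P_mu(t)$, so that $\|\xi\|\le n$ for large $n$. The point $u(t)$ is within $D^-_{s,t}(\xi)$ of $\Wu(t)$. By (\ref{S}) and (\ref{U}),
$$\delta\|u(t)-Y(t)\|\le\dist(u(t)-Y(t),\U_m)\le D^-_{s,t}(\xi)=O(e^{-\alpha n}).$$

Next let $u$ be a solution in $\Wu$. Choose $t\in\tau\mathbb Z$ with $\|P_m(u-Z)(t)\|\le R$, and put $s=t-n\tau$. Since $D^+_{s,t}$ is independent of $\phi^{\rm u}(s,\cdot)$, (\ref{net}) applies to $g_n(\xi)=D^+_{s,t}(\phi^{\rm u}(s,\xi))$. The null set can be chosen the same for all $t\in\tau\mathbb Z$. So $u(s)$ is within $O(e^{-\alpha n})$ of a point $p\in\Ws(s)$. By (\ref{S}) and (\ref{U}), $\delta\|p-Y(s)\|\le\|p-u(s)\|$. Hence $\|u(s)-Y(s)\|=O(e^{-\alpha n})$.

Gronwall's inequality covers the times between multiples of $\tau$. The last assertion of (iii) was noted after (\ref{slab}).
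\end{proof}

\section{Global Linearisation without the Critical Condition}

We now pass from the two invariant manifolds to the whole phase space. We work on a $\theta_\tau$-invariant set of full measure on which Theorem \ref{saddle} holds. Subtracting $Y$ turns (\ref{spde}) into
\begin{equation}\label{orb}
w'=-Aw+G(t,w),\qquad G(t,w)=F(t,Y(t)+w)-F(t,Y(t)).
\end{equation}
Here $G(t,0)=0$, $\|G\|\le2M$, and $G$ is $L$-Lipschitz. Mild solutions of (\ref{orb}) will be called {\it orbits}. Put
$$\gamma_n=\frac{\mu_n+\mu_{n+1}}2,\qquad \epsilon_n=\frac{8L}{\mu_{n+1}-\mu_n}=O(1/n),$$
and fix $N$ such that $\mu_N\ge8L$ and $\sum_{n\ge N}\epsilon_n^2\le1/36$.

For two orbits, write $a\sim_n^-b$ if $e^{\gamma_nt}\|a(t)-b(t)\|$ is integrable near $-\infty$, and $a\sim_n^+b$ if it is integrable near $+\infty$. These are equivalence relations. Moreover, $\sim^-_{n-1}$ implies $\sim_n^-$, and $\sim_n^+$ implies $\sim_{n-1}^+$. The next lemma is a form of the standard Lyapunov--Perron construction of invariant foliations (see \cite{cll}). We give the short proof.

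\begin{lem}\label{br}
Let $n\ge N$, and let $a$ and $b$ be orbits on $(-\infty,s]$ and $[s,\infty)$ respectively. There is exactly one entire orbit $w=[a,b]_n$ with $w\sim_n^-a$ and $w\sim_n^+b$. It satisfies
\begin{equation}\label{bre}
\|w(s)-Q_na(s)-P_nb(s)\|\le\epsilon_n\|a(s)-b(s)\|,
\end{equation}
and it is sequentially continuous in $(a,b)$ for pointwise convergence in time.
\end{lem}
\begin{proof}
Let $\bar w=a$ before time $s$ and $\bar w=b$ from time $s$ on. Put $p=a(s)-b(s)$ and $\|d\|_*=\int_\R e^{\gamma_n(t-s)}\|d(t)\|\,dt$. By variation of constants, $w=\bar w+d$ has the required properties if and only if $\|d\|_*<\infty$ and
$$d(t)=K_n(t-s)p+\int_\R K_n(t-r)\big[G(r,\bar w+d)-G(r,\bar w)\big]\,dr.$$
We have $e^{\gamma_nt}\|K_n(t)\|\le e^{-(\mu_{n+1}-\mu_n)|t|/2}$, and the integral of this bound is $\epsilon_n/(2L)$. So the right side is a contraction for $\|\cdot\|_*$, with constant $\epsilon_n/2$. Its fixed point satisfies $L\|d\|_*\le\epsilon_n\|p\|$. Since $\|d(s)-Q_np\|\le L\|d\|_*$, we obtain (\ref{bre}).

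For fixed $d$, the right side is continuous in $\bar w$ by dominated convergence. Hence the fixed point is continuous in $\|\cdot\|_*$, and then pointwise by the equation.
\end{proof}

Applied to entire orbits $a,b$, estimate (\ref{bre}) shows that at every time
\begin{equation}\label{leaf}
a\sim_n^-b\ \Rightarrow\ \|Q_n(a-b)\|\le\epsilon_n\|a-b\|,\qquad
a\sim_n^+b\ \Rightarrow\ \|P_n(a-b)\|\le\epsilon_n\|a-b\|.
\end{equation}
For an entire orbit $w\sim_N^-0$, define Palmer's map by
$$\ell_w(t)=w(t)-\int_\R K_m(t-r)G(r,w(r))\,dr.$$
Then $\ell_w'=-A\ell_w$ and $\|\ell_w-w\|\le4R_0$. In particular $\liminf_{t\to-\infty}e^{\gamma_Nt}\|\ell_w(t)\|=0$, which forces $\ell_w(t)\in E_N$. The following lemma is where the noise replaces condition (\ref{gap}).

\begin{lem}\label{inj}
Almost surely, the map $w\mapsto\ell_w$ is injective on the set of entire orbits $w\sim_N^-0$.
\end{lem}
\begin{proof}
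Choose compact sets $\mathcal C_i\subset C([0,\tau];H)$ with $\PP(Z|_{[0,\tau]}\in\mathcal C_i)>1-1/i$. By the ergodic theorem, almost surely the integers $n$ with $Z(n\tau+\cdot)\in\mathcal C_i$ have density greater than $1-1/i$, in both directions and for every $i$. We fix such a sample.

Suppose that $\ell_w=\ell_{\tilde w}=\ell$ and $v=w-\tilde w\not\equiv0$. Then $v$ is a bounded linear solution. Its coefficient $c$ is given by (\ref{coef}), with $u=Y+w$ and $\tilde u=Y+\tilde w$. By (\ref{leaf}) and Lemma \ref{big}, $v$ never vanishes. Moreover, the paths $v(n\tau+\cdot)/\|v(n\tau)\|$ are relatively compact in $C([0,\tau];H)$ and bounded away from zero.

{\it Step 1: averaging at infinity.} Suppose that, on a half-line, $\ell$ is unbounded and $\|\Pi v\|\ge\delta\|v\|$, where $\Pi=P_m$ or $\Pi=Q_m$. We claim that the bounded function
$$\vartheta(t)=\frac{\langle c(t)v(t),\Pi v(t)\rangle}{\|\Pi v(t)\|^2}$$
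has mean value zero on that half-line.

Let $\mathcal O=(0,\tau)\times(0,\pi)$. For $a\in L^2(\mathcal O)$ and $\psi\in L^1(\mathcal O)$ put
$$J_n(a,\psi)=\iint_{\mathcal O}f_u\big(t,x,\ell(n\tau+t,x)+a(t,x)\big)\,\psi(t,x)\,dt\,dx.$$
Let $n$ tend to infinity along the half-line. The function $\ell$ is a finite linear combination of the $e^{-\mu_jt}e_j$, and one growing term dominates. Let $x$ not be a zero of its eigenfunction. Then, uniformly in $t\in[0,\tau]$, $|\partial_t\ell(n\tau+t,x)|\to\infty$ and $\partial_t^2\ell/\partial_t\ell$ stays bounded. Since $f$ is bounded, integration by parts gives
$$\int_If_u\big(t_0,x,\ell(n\tau+t,x)+a_0\big)\,dt=\int_I\frac{\partial_t\big[f(t_0,x,\ell+a_0)\big]}{\partial_t\ell}\,dt\to0$$
for every interval $I\subset[0,\tau]$ and all constants $t_0,a_0$. By uniform continuity of $f_u$ and dominated convergence in $x$, it follows that $J_n(a,\psi)\to0$ for step functions $a$ and $\psi$. The functionals $J_n$ are equicontinuous, because $f_u$ is bounded and uniformly continuous. So $J_n\to0$ uniformly on compact subsets of $L^2(\mathcal O)\times L^1(\mathcal O)$.

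By (\ref{ie}),
$$u(t)-\ell(t)-Z(t)=\int_\R K_m(t-r)F(r,u(r))\,dr,$$
and similarly for $\tilde u$. The translates of the right side are relatively compact in $C([0,\tau];H)$. So, for those $n$ with $Z(n\tau+\cdot)\in\mathcal C_i$, the translates by $n\tau$ of $\lambda u+(1-\lambda)\tilde u-\ell$ lie in a fixed compact subset of $L^2(\mathcal O)$. The translates of the product $v\,\Pi v/\|\Pi v\|^2$ lie in a compact subset of $L^1(\mathcal O)$. Hence $\int_{n\tau}^{(n+1)\tau}\vartheta\,dt\to0$ along these $n$. Letting $i\to\infty$ proves the claim.

{\it Step 2.} We show that $\dist(v(t),\U_m)\ge\delta\|v(t)\|$ for all $t$. If $P_m\ell=0$, then $u$ and $\tilde u$ lie in $\Ws$, and this is (\ref{S}). If $P_m\ell\ne0$, then $\ell$ is unbounded at $+\infty$. Should the inequality fail at some time, Lemma \ref{cone} would give $\|P_mv\|\ge\delta\|v\|$ from then on. With $\Pi=P_m$ we would have
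$$\frac d{dt}\log\|P_mv\|\ge-\mu_m+\vartheta(t).$$
By Step 1, $v$ would then be unbounded.

{\it Step 3.} By Step 2, $v(t)\notin\U_m$, and $\|Q_mv\|\ge\delta\|v\|$ at all times. If $Q_m\ell=0$, then $u$ and $\tilde u$ lie in $\Wu$, against (\ref{U}). So $\ell$ is unbounded at $-\infty$. With $\Pi=Q_m$ we have
$$\frac d{dt}\log\|Q_mv\|\le-\mu_{m+1}+\vartheta(t).$$
By Step 1, $v$ is unbounded at $-\infty$, a contradiction.
\end{proof}

\begin{thm}\label{lin}
Assume Conditions (P) and (N). There is a measurable family of homeomorphisms $h(t,\omega)$ of $H$ onto $H$ such that, almost surely, (\ref{conj}) holds for all $s\le t$ and $h(t,\omega)(Y(t,\omega))=0$. Moreover, for every $r>0$ there is a deterministic $C_r$ with the following property. If one of the numbers
$$\|u_0-Y(t,\omega)\|,\qquad \|h(t,\omega)(u_0)\|$$
is at most $r$, then the other is at most $C_r$.
\end{thm}
\begin{proof}
Let $b$ be the orbit on $[s,\infty)$ with $b(s)=v_0:=u_0-Y(s)$. Define the entire orbits
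$$\pi_nb=[0,b]_n\quad(n\ge N),\qquad \chi_nb=[\pi_nb,0]_{n-1}\quad(n>N).$$
They do not change if $b$ is restricted to a later half-line.

{\it Step 1: the high modes.} For $n>N$, let $\Gamma_n$ be the set of entire orbits $w$ with $w\sim_n^-0$ and $w\sim_{n-1}^+0$. It contains $0$ and $\chi_nb$. Let $d$ be the difference of two of its elements, and $d_n=\langle d,e_n\rangle$. By (\ref{leaf}), $\|d\|\le2|d_n|$. Hence
\begin{equation}\label{scal}
|d_n'+\mu_nd_n|\le2L|d_n|.
\end{equation}
So an element of $\Gamma_n$ is determined by its $n$-th coordinate at any one time.

Let $y_n(t)=\langle\chi_nb(t),e_n\rangle$. If $y_n\equiv0$, put $h_n\equiv0$. Otherwise (\ref{scal}) shows that $|y_n|$ decreases strictly from $\infty$ to $0$. Let $t_n$ be the time at which $|y_n|=1$, and put
$$h_n(t)=y_n(t_n)\,e^{-\mu_n(t-t_n)}.$$
The number $h_n(s)$ determines $\chi_nb$. Integrating (\ref{scal}) gives $|y_n(s)|=|h_n(s)|^{1+\lambda}$ for some $|\lambda|\le2L/\mu_n\le1/4$, and the two numbers have the same sign. By the mean value theorem in $\lambda$,
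\begin{equation}\label{close}
\min\{|y_n(s)|,|h_n(s)|\}\le r\ \Longrightarrow\ |h_n(s)-y_n(s)|\le C_r/\mu_n.
\end{equation}
Also, $h_n(s)$ is continuous in $v_0$. Where $y_n\ne0$, this follows from Lemma \ref{br} and the strict monotonicity of $|y_n|$. Where $y_n=0$, it follows from Lemma \ref{br} and the power relation above.

{\it Step 2: definition of $h$ and bounds.} Set
$$h(s,\omega)(u_0)=\ell_{\pi_Nb}(s)+\sum_{n>N}h_n(s)e_n,\qquad g=P_N\pi_Nb(s)+\sum_{n>N}y_n(s)e_n.$$
By (\ref{bre}),
\begin{equation}\label{pin}
\|\pi_nb(s)-P_nv_0\|\le\epsilon_n\|v_0\|,\qquad |y_n(s)-\langle v_0,e_n\rangle|\le(\epsilon_n+2\epsilon_{n-1})\|v_0\|.
\end{equation}
The choice of $N$ gives $\|g-v_0\|\le\|v_0\|/2$. Now use (\ref{close}) and $\|\ell_w-w\|\le4R_0$. They show that the series for $h$ converges, and that $\|h(s,\omega)(u_0)-g\|\le C_r$ whenever one of these two vectors has norm at most $r$. This proves the last assertion of the theorem.

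Each of $\ell_{\pi_Nb}(t)$ and $h_n(t)e_n$ solves the linear equation $\ell'=-A\ell$. This gives the first identity in (\ref{conj}). The construction commutes with time translation of (\ref{orb}), which gives the second. The orbit $b=0$ is mapped to $0$. Measurability holds because the brackets are limits of Picard iterations.

{\it Step 3: injectivity.} Suppose that $b$ and $\tilde b$ have the same image at time $s$. Then $\ell_{\pi_Nb}$ and $\ell_{\pi_N\tilde b}$ agree at time $s$, and hence at all times. Lemma \ref{inj} gives $\pi_Nb=\pi_N\tilde b$. Step 1 gives $\chi_nb=\chi_n\tilde b$ for all $n>N$.

Now $\pi_nb\sim^-_{n-1}\chi_nb$, and $\pi_nb\sim^+_{n-1}b\sim^+_{n-1}\pi_{n-1}b$. Therefore
$$\pi_nb=[\chi_nb,\pi_{n-1}b]_{n-1}.$$
By induction, $\pi_nb=\pi_n\tilde b$ for all $n\ge N$. Letting $n\to\infty$ in (\ref{pin}), we get $b(s)=\tilde b(s)$.

{\it Step 4: surjectivity and continuity of the inverse.} Consider the map $v_0\mapsto h(s,\omega)(Y(s)+v_0)-v_0$. Its coordinates are continuous. By (\ref{close}) and (\ref{pin}), on each ball they are dominated by a fixed square summable sequence. So this map is continuous and compact.

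By the Leray--Schauder theorem on invariance of domain (see \cite{gd}), an injective map of a Banach space which differs from the identity by a continuous compact map is open. Thus $h(s,\omega)$ is open. Its range is also closed. Indeed, if $h(s,\omega)(u_j)$ converges, then $u_j$ is bounded by Step 2, and compactness yields a convergent subsequence of $u_j$. Since $H$ is connected, $h(s,\omega)$ is a homeomorphism onto $H$.
\end{proof}

\begin{rmk}
The uniform bounds in Theorem \ref{lin} matter, since an unrestricted time dependent change of variables can hide the long time behaviour. With them, the theorem implies that only one entire solution stays at a bounded distance from $Y$. So it fails for the deterministic example in the introduction.
\end{rmk}

\begin{rmk}
If $f$ and $B_0$ do not depend on $t$, then $Y$ and $h$ are functions of the path $Z$ which commute with all time translations. In that case $Y$ is the unique stationary solution, and $h(0,\cdot)$ conjugates the cocycle to $e^{-At}$.
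\end{rmk}

\section{Weakening the Condition on $B_0$}

In this section we drop Condition (N). Everything in Section 2 up to Lemma \ref{bvp} remains valid. We first show that existence survives. The argument is a measure theoretic relative of the one used by Shen and Yi \cite{sy} for almost periodic equations.

\begin{thm}\label{ex}
Under Condition (P) alone, equation (\ref{spde}) has a random periodic solution.
\end{thm}
\begin{proof}
Let $\mathcal K(\omega)$ be the set of paths $z=Y-Z$, where $Y$ solves (\ref{ie}). It is nonempty by Lemma \ref{bvp} and (C). It is a closed random subset of a fixed compact, shift invariant subset of $C(\R;C^1[0,\pi])$. Its graph is invariant under $\Theta(\omega,z)=(\theta_\tau\omega,z(\tau+\cdot))$. By the Krylov--Bogolyubov theorem for random compact sets (\cite[Sections 1.5 and 1.6]{ar}), the graph carries an ergodic invariant probability measure $\nu_\omega(dz)\PP(d\omega)$.

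Given $\omega$, draw $z$ and $\tilde z$ independently from $\nu_\omega$. The number of zeros of $(z-\tilde z)(n\tau)$ is stationary and nonincreasing in $n$, so it is almost surely constant. By (S2), either $z=\tilde z$, or $\partial_x(z-\tilde z)(t,0)$ is nonzero and of one sign for all $t$. Hence
$$\Phi(\omega,z)=\nu_\omega\{\tilde z:\partial_x\tilde z(0,0)\le\partial_xz(0,0)\}$$
is $\Theta$-invariant, and so constant. Its essential supremum is $1$, so $\Phi=1$. Therefore $\partial_x(z-\tilde z)(0,0)=0$, and thus $z=\tilde z$, almost surely. So $\nu_\omega$ is a point mass at some $z(\omega)$, and $Z+z$ is a random periodic solution.
\end{proof}

\begin{rmk}
We have not used the existence theorems of \cite{fzz,fz}. In \cite{fzz}, the Malliavin derivatives are bounded by a solution of an integral equation $g(t)=a\int_Ie^{-\beta|t-s|}g(s)\,ds+b$, with $a$ proportional to $\|\nabla F\|_\infty^2$. For $b>0$ and large $a$, this equation has no nonnegative solution. Large Lipschitz constants are the case of interest here.
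\end{rmk}

Finally, we show that neither of the two modes in Condition (N) can be omitted, even when infinitely many others are forced.

\begin{thm}
Let $q$ be constant, $m\ge1$ and $k\in\{m,m+1\}$. Let $B_0$ be $\varepsilon$ times the orthogonal projection onto the closed span $H_k$ of the $e_j$ with $j-k$ odd. Let $f=\kappa\tanh u$, where $\kappa$ is not an eigenvalue and $\mu_k$ is the only eigenvalue between $0$ and $\kappa$. Then, for all small $\varepsilon>0$, equation (\ref{ie}) has more than one solution with positive probability. In particular, the conclusion of Theorem \ref{lin} fails.
\end{thm}
\begin{proof}
Suppose that (\ref{ie}) almost surely has a unique solution $Y$. Then $Y$ is stationary. The space $H_k$ is the fixed space of one of the reflections $u\mapsto\pm u(\pi-\cdot)$, and these commute with $A$ and $F$. So $Y$ takes values in $H_k$. Constants below do not depend on $\varepsilon$.

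The bounded stationary process $z=Y-Z$ satisfies
$$z'+(A-\tfrac\kappa2)z=F(Y)-\tfrac\kappa2Y+\tfrac\kappa2Z.$$
The right side has norm at most $\frac{|\kappa|}2(\|z\|+2\|Z\|)$. On $H_k$, the spectrum of $A-\kappa/2$ is at a distance greater than $|\kappa|/2$ from zero. Solving mode by mode and taking mean squares gives $\E\|z(0)\|^2\le C\E\|Z(0)\|^2$. Hence $\E\|Y(0)\|\le C\varepsilon$.

By Lemma \ref{bvp}, there is a solution $Y+v_T$ on $[-T,T]$ with
$$\big(Q_mv_T(-T),\,P_mv_T(T)\big)=\begin{cases}(e_{m+1},0)&\text{if }k=m+1,\\ (0,e_m)&\text{if }k=m.\end{cases}$$
By (\ref{slab}), $\|v_T\|\le C$. By (C), uniqueness and stationarity, $\E\|v_T(t)\|\to0$ as $T-|t|\to\infty$.

In both cases $v_T$ takes values in $\U_k\setminus\{0\}$, and $P_{k-1}v_T(T)=0$. So $\|v_T\|_\infty\le C\|v_T\|$, and both $\|P_kv_T\|$ and $\|Q_{k-1}v_T\|$ are at least $\delta\|v_T\|$. The coefficient (\ref{coef}) satisfies $|c-\kappa|\le C(|Y|+|v_T|)$. It follows that
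$$\frac d{dt}\log\|P_kv_T\|\ge\kappa-\mu_k-C(\|Y\|+\|v_T\|),\qquad
\frac d{dt}\log\|Q_{k-1}v_T\|\le\kappa-\mu_k+C(\|Y\|+\|v_T\|).$$
If $k=m+1$, then $\kappa>\mu_k$ and $\|P_kv_T(-T)\|\ge1$, and we integrate the first inequality. If $k=m$, then $\kappa<\mu_k$ and $\|Q_{k-1}v_T(T)\|\ge1$, and we integrate the second. In either case
$$|\kappa-\mu_k|\le\frac CT+\frac CT\int_{-T}^T\big(\|Y(t)\|+\|v_T(t)\|\big)\,dt.$$
Taking expectations and letting $T\to\infty$ gives $|\kappa-\mu_k|\le C\varepsilon$. This is false for small $\varepsilon$.
\end{proof}

\begin{thebibliography}{99}
\small
\bibitem{an86} S. Angenent, The Morse--Smale property for a semilinear parabolic equation, J. Differential Equations 62 (1986), 427--442.
\bibitem{an88} S. Angenent, The zero set of a solution of a parabolic equation, J. Reine Angew. Math. 390 (1988), 79--96.
\bibitem{ar} L. Arnold, Random Dynamical Systems, Springer, 1998.
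\bibitem{bf} A. Bensoussan and F. Flandoli, Stochastic inertial manifold, Stochastics Stochastics Rep. 53 (1995), 13--39.
\bibitem{bh} P. B\'erard and B. Helffer, Sturm's theorem on zeros of linear combinations of eigenfunctions, Expo. Math. 38 (2020), 27--50.
\bibitem{bs} O. Butkovsky and M. Scheutzow, Couplings via comparison principle and exponential ergodicity of SPDEs in the hypoelliptic setting, Comm. Math. Phys. 379 (2020), 1001--1034.
\bibitem{cdlr} M. Callaway, T. S. Doan, J. S. W. Lamb and M. Rasmussen, The dichotomy spectrum for random dynamical systems and pitchfork bifurcations with additive noise, Ann. Inst. H. Poincar\'e Probab. Statist. 53 (2017), 1548--1574.
\bibitem{cclr} T. Caraballo, H. Crauel, J. A. Langa and J. C. Robinson, The effect of noise on the Chafee--Infante equation: a nonlinear case study, Proc. Amer. Math. Soc. 135 (2007), 373--382.
\bibitem{ci} N. Chafee and E. F. Infante, A bifurcation problem for a nonlinear partial differential equation of parabolic type, Applicable Anal. 4 (1974), 17--37.
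\bibitem{cll} S.-N. Chow, X.-B. Lin and K. Lu, Smooth invariant foliations in infinite dimensional spaces, J. Differential Equations 94 (1991), 266--291.
\bibitem{clm} S.-N. Chow, K. Lu and J. Mallet-Paret, Floquet bundles for scalar parabolic equations, Arch. Rational Mech. Anal. 129 (1995), 245--304.
\bibitem{cs} I. Chueshov and M. Scheutzow, On the structure of attractors and invariant measures for a class of monotone random systems, Dyn. Syst. 19 (2004), 127--144.
\bibitem{cmr} E. A. Coayla-Teran, S.-E. A. Mohammed and P. R. C. Ruffino, Hartman--Grobman theorems along hyperbolic stationary trajectories, Discrete Contin. Dyn. Syst. 17 (2007), 281--292.
\bibitem{cf} H. Crauel and F. Flandoli, Additive noise destroys a pitchfork bifurcation, J. Dynam. Differential Equations 10 (1998), 259--274.
\bibitem{dz} G. Da Prato and J. Zabczyk, Stochastic Equations in Infinite Dimensions, Cambridge University Press, 1992.
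\bibitem{dls} J. Duan, K. Lu and B. Schmalfuss, Invariant manifolds for stochastic partial differential equations, Ann. Probab. 31 (2003), 2109--2135.
\bibitem{df} L. E. Dubins and D. A. Freedman, Invariant probabilities for certain Markov processes, Ann. Math. Statist. 37 (1966), 837--848.
\bibitem{fz} C. Feng and H. Zhao, Random periodic solutions of SPDEs via integral equations and Wiener--Sobolev compact embedding, J. Funct. Anal. 262 (2012), 4377--4422; arXiv:1502.03091.
\bibitem{fzz} C. Feng, H. Zhao and B. Zhou, Pathwise random periodic solutions of stochastic differential equations, J. Differential Equations 251 (2011), 119--149; arXiv:1502.02945.
\bibitem{fgs} F. Flandoli, B. Gess and M. Scheutzow, Synchronization by noise for order-preserving random dynamical systems, Ann. Probab. 45 (2017), 1325--1350.
\bibitem{gd} A. Granas and J. Dugundji, Fixed Point Theory, Springer, 2003.
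\bibitem{he} D. Henry, Some infinite-dimensional Morse--Smale systems defined by parabolic partial differential equations, J. Differential Equations 59 (1985), 165--205.
\bibitem{lu} K. Lu, A Hartman--Grobman theorem for scalar reaction-diffusion equations, J. Differential Equations 93 (1991), 364--394.
\bibitem{lpx} W. Lu, M. Pinto and Y. H. Xia, Higher regularity of homeomorphisms in the Hartman--Grobman theorem for semilinear evolution equations, arXiv:2201.13337.
\bibitem{ma} H. Matano, Nonincrease of the lap-number of a solution for a one-dimensional semilinear parabolic equation, J. Fac. Sci. Univ. Tokyo Sect. IA Math. 29 (1982), 401--441.
\bibitem{mzz} S.-E. A. Mohammed, T. Zhang and H. Zhao, The stable manifold theorem for semilinear stochastic evolution equations and stochastic partial differential equations, Mem. Amer. Math. Soc. 196 (2008), no. 917.
\bibitem{pa} K. J. Palmer, A generalization of Hartman's linearization theorem, J. Math. Anal. Appl. 41 (1973), 753--758.
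\bibitem{sy} W. Shen and Y. Yi, Asymptotic almost periodicity of scalar parabolic equations with almost periodic time dependence, J. Differential Equations 122 (1995), 373--397.
\bibitem{zz} H. Zhao and Z.-H. Zheng, Random periodic solutions of random dynamical systems, J. Differential Equations 246 (2009), 2020--2038.
\end{thebibliography}

\end{document}
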